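\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}

\allowdisplaybreaks

\begin{document}

\title[Centroids of sections]{An upper bound in Gr\"unbaum's problem on centroids of sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are smooth convex bodies in $\R^n$ in which every point is the centroid of at most $2^{n/2+o(n)}$ hyperplane sections. This is essentially the square root of the number $2^n-1$ suggested by the simplex and by B\'ezout's theorem. The same estimate holds for the number of concurrent affine diameters. The proof is based on a bound for the number of critical points of a random cubic form on the sphere which is uniform over all linear perturbations.
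\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^n$ be a convex body, and write $c(A)$ for the centroid of a convex set $A$, taken in its affine hull. A hyperplane $H$ meeting the interior of $K$ is called \textit{barycentric at $x$} if $c(K\cap H)=x$. In 1961 Gr\"unbaum \cite{Gr1} posed the following problem; see also \cite{Gr2} and \cite[A8]{CFG}.

\begin{problem}\label{P1} (Gr\"unbaum)
Does every convex body in $\R^n$ have an interior point at which at least $n+1$ hyperplanes are barycentric?
\end{problem}

For the two most natural choices of the point the situation is now understood. Loewner \cite[Problem 28]{Fe} asked how many barycentric hyperplanes can be guaranteed at $c(K)$. Myroshnychenko, Tatarko and Yaskin \cite{MTY} proved that the answer is one for $n\ge5$, and Wang, Xiong and Yang \cite{WXY} extended this to $n\ge3$. At the point of maximal half-space depth the answer is four for $n\ge3$. The lower bound is due to Pat\'akov\'a, Tancer and Wagner \cite{PTW} and the example to Jiao and Zhu \cite{JZ}. What remains is Loewner's form of the question when the point is free.

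\begin{problem}\label{P2}
Let $m(K)$ be the supremum, over the interior points $x$ of $K$, of the number of hyperplanes barycentric at $x$. Let $m(n)$ be the minimum of $m(K)$ over all convex bodies in $\R^n$. How does $m(n)$ grow?
\end{problem}

Problem \ref{P1} asks whether $m(n)\ge n+1$. Jiao and Zhu \cite{JZ} showed that $m(n)\ge5$ for $n\ge3$, and lower bounds in special dimensions were obtained by Karasev \cite{Ka}. We have not found upper bounds in the literature. The examples of \cite{MTY,WXY,JZ} are designed for a single point, whereas an upper bound requires control of all points at once. Symmetry is of little help: a centrally symmetric body or a body of revolution in $\R^n$, $n\ge 3$, has $m(K)=\infty$. The evident benchmark is $2^n-1$, as we explain in Section \ref{simplex}.

In this paper we prove that
$$m(n)\le 2^{n/2}\exp\left(Cn^{4/5}\log n\right)$$
for large $n$. We get the same bound in Gr\"unbaum's parallel problem on concurrent affine diameters \cite{Gr2}; see \cite{So} for a survey. We neither determine the order of $m(n)$ nor settle Problem \ref{P1}.

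As in \cite{WXY} and \cite{JZ}, the bodies are perturbations of the ball, and the problem reduces to counting critical points of an odd function on the sphere. We take a Gaussian cubic form. The mean number of its critical points is known to be $2^{n/2+o(n)}$ \cite{ABC,Br}, and second moments of such counts were studied by Subag \cite{Su}. Moving the point $x$ adds a linear function to the form, and this function may depend on the form. To deal with all linear functions simultaneously we estimate moments of order $\sqrt n$, and then we bound the multiplicities of the degenerate critical points that necessarily appear.

\section{Preliminaries}

We write $S=S^{n-1}$, denote the unit ball by $B^n$, and use $|\cdot|$ both for volume and for the Euclidean norm on $\R^n$ or $\C^n$. For $z,w\in\C^n$ we put $z\cdot w=\sum z_jw_j$. The letters $C,c$ denote positive absolute constants that may change from line to line.

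For an interior point $x$ of $K$ let
$$V(x,u)=|\{y\in K:\langle y-x,u\rangle\ge0\}|,\qquad u\in S.$$
The hyperplane $x+u^\perp$ is barycentric at $x$ if and only if $u$ is a critical point of $V(x,\cdot)$; see \cite{PTW} or \cite[Section 2]{JZ}. The \textit{hemispherical transform}
$$Tg(u)=\int_{\{\theta\in S:\,\langle\theta,u\rangle\ge0\}}g(\theta)\,d\theta$$
is a bijection of the space of odd $C^\infty$ functions on $S$; see \cite{Ru}.

The \textit{multiplicity} (Milnor number) of a critical point of a smooth function is the dimension of the algebra of germs modulo the ideal generated by the partial derivatives. For a real analytic function, when it is finite, it equals the multiplicity of the corresponding zero of the complexified gradient. We need the following consequence of the Malgrange preparation theorem.

\begin{lemma}\label{stable}
Let $\Phi_\lambda$ be a smooth finite-dimensional family of functions on $S$. If the multiplicities of the critical points of $\Phi_0$ have a finite sum $N$, then $\Phi_\lambda$ has at most $N$ critical points for all $\lambda$ near $0$.
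\end{lemma}

Indeed, a smooth equidimensional map germ whose local algebra has finite dimension $\mu$ is at most $\mu$-to-one \cite[Ch.~VII, \S2]{GG}. One applies this to $(y,\lambda)\mapsto(\nabla\Phi_\lambda(y),\lambda)$ in a chart at each critical point.

Let $\sigma$ be the semicircle law on $[-2,2]$ and put $\Omega(s)=\int\log|x-s|\,d\sigma(x)$. This function is even and $1$-Lipschitz, and
$$\Omega(s)=\frac{s^2}4-\frac12\quad(|s|\le2),\qquad \Omega\Big(t+\frac1t\Big)=\log t+\frac1{2t^2}\quad(t\ge1).$$
We claim that
\begin{equation}\label{scalar}
\Omega(s)-\frac{s^2}{y+2}\le-\frac12+\frac12\log y,\qquad s\in\R,\ y\ge1.
\end{equation}
For $s=t+1/t$ and $v=t^2\ge1$, the derivative of the left-hand side in $v$ is $(v-1)(y-2v)/(2v^2(y+2))$. So for $y\le2$ the maximum over $s$ is attained at $s=0$ and equals $-\frac12$. For $y>2$ it is attained at $v=y/2$ and equals $-\frac12+\frac12\log\frac y2$. This computation is familiar from the study of spherical spin glasses in an external field; cf.\ \cite{Fy}.

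We use Bai's theorem \cite{Bai} in the Gaussian case: the expected spectral distribution of a normalized GOE matrix of size $n$ is within $Cn^{-1/4}$ of $\sigma$ in the Kolmogorov distance.

Finally, define the degree of a complex affine variety as the sum of the degrees of its irreducible components. A variety defined by $N$ equations of degree at most $d$ has degree at most $d^N$. Passing to the closure of a linear image does not increase the degree. A proper subvariety of degree $d$ lies in a hypersurface of degree at most $d$. For these three facts see \cite{He}.

\section{The simplex and cubic forms}\label{simplex}

Let $K$ be a simplex, and split its vertices into two non-empty classes. Let $H$ be the hyperplane through $c(K)$ parallel to the two faces they span. The affine symmetries of $K$ that preserve each class also preserve $H$, and $c(K)$ is their only common fixed point in $H$. Hence $H$ is barycentric at $c(K)$, and $m(K)\ge2^n-1$.

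The same number arises near the ball. If $f$ is a cubic form, the critical points of $f(u)-\langle p,u\rangle$ on $S$ are the solutions of
$$\nabla f(u)-su=p,\qquad u\cdot u=1.$$
These are $n+1$ quadratic equations in $(u,s)$. For generic $f$ the only solution at infinity is the double point $u=0$. So for every $p$ there are $2^{n+1}-2$ complex solutions, counted with multiplicity, which form $2^n-1$ antipodal pairs; cf.\ \cite{CS}. All of them can be real \cite{Ko}. Our task is to make most of them non-real for every $p$.

\section{Main result}

An \textit{affine diameter} of a convex body is a chord whose endpoints lie in distinct parallel supporting hyperplanes. Put
$$N_n=2^{n/2}\exp\left(An^{4/5}\log n\right),$$
where $A$ is a sufficiently large absolute constant.

\begin{theorem}\label{main}
For all sufficiently large $n$ the following statements hold.
\begin{enumerate}
\item[(i)] There are $C^\infty$ convex bodies $K\subset\R^n$ of positive curvature, arbitrarily close to $B^n$, in which every interior point is the centroid of at most $N_n$ hyperplane sections. The radial functions of such bodies contain a non-empty open subset of $C^\infty(S)$.
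\item[(ii)] There is a real analytic body of constant width in $\R^n$ in which every point lies on at most $N_n$ affine diameters.
\end{enumerate}
\end{theorem}

Both parts will be deduced from one statement about polynomials.

\begin{proposition}\label{poly}
For all sufficiently large $n$ there is a real odd polynomial $F$ on $\R^n$ such that, for every $p\in\R^n$, the multiplicities of the critical points of $F(u)-\langle p,u\rangle$ on $S$ have sum at most $N_n$.
\end{proposition}

From now on $n$ is large and
$$\gamma=n^{-1/5},\qquad\eta=n^{-2},\qquad q=\lceil\sqrt n\rceil.$$
For a polynomial $P$ let $\|P\|=\sup\{|P(z)|:z\in\C^n,\ |z|\le3\}$. By the Cauchy estimates, the derivatives of $P$ of order at most three have operator norm at most $C\|P\|$ on $\{|z|\le2\}$.

We start with the random form
$$f(x)=\frac1{\sqrt{6n}}\sum_{i,j,k=1}^ng_{ijk}x_ix_jx_k,$$
where the $g_{ijk}$ are independent standard Gaussian variables. Differentiating $\E f(x)f(y)=\langle x,y\rangle^3/(6n)$, we obtain
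\begin{equation}\label{cov}
\E\langle\nabla f(x),a\rangle\langle\nabla f(y),b\rangle=\frac{\langle x,y\rangle^2\langle a,b\rangle+2\langle x,y\rangle\langle y,a\rangle\langle x,b\rangle}{2n}.
\end{equation}
For $u\in S$ let $H(u)$ be the restriction of the quadratic form $D^2f(u)$ to $u^\perp$. It is a GOE matrix of size $n-1$ whose off-diagonal entries have variance $1/n$.

\begin{lemma}\label{spectrum}
There is an absolute constant $C_0$ such that, with probability $1-o(1)$, we have $\|f\|\le C_0$, and for every $u\in S$ the spectral distribution of $H(u)$ is within $C\gamma$ of $\sigma$ in the Kolmogorov distance.
\end{lemma}

\begin{proof}
A union bound over $\frac1{10}$-nets of $S$ shows that, with probability $1-o(1)$, the trilinear form $\sum g_{ijk}x_iy_jz_k$ is at most $C\sqrt n$ on real unit vectors. Separating real and imaginary parts gives $\|f\|\le C_0$.

Let $\chi$ be equal to $1$ on $(-\infty,t]$, to $0$ on $[t+\gamma,\infty)$, and linear in between. The function $H\mapsto\frac1{n-1}\operatorname{tr}\chi(H)$ is $(\gamma\sqrt{n-1})^{-1}$-Lipschitz in the Hilbert--Schmidt norm. By Gaussian concentration (cf.\ \cite{GZ}), its value at $H(u)$ differs from its mean by more than $\gamma$ with probability at most $2\exp(-c\gamma^4n^2)=2\exp(-cn^{6/5})$. By Bai's theorem the mean is within $C\gamma$ of $\sigma((-\infty,t])$.

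Take a union bound over $t$ in a $\gamma$-net of $[-3,3]$ and $u$ in a $\frac1n$-net of $S$ with at most $(3n)^n$ points. If $\|f\|\le C_0$, then moving $u$ by $1/n$ moves the eigenvalues of $H(u)$ by at most $C/n$. The lemma follows.
\end{proof}

There is an absolute constant $C_1$ with the following property. If $F$ is real, $\|F\|\le C_0+1$ and $|p|\ge C_1$, then $F-\langle p,\cdot\rangle$ has exactly two critical points on $S$, both non-degenerate. Indeed, the critical points lie in small caps around $\pm p/|p|$, and the function is strongly geodesically convex on one cap and strongly concave on the other. So only $|p|\le C_1$ matters. Put $R=C_0+C_1+2$.

On the event of Lemma \ref{spectrum}, for all $u\in S$ and $|s|\le R$ we have
\begin{gather}
\#\{\text{eigenvalues of }H(u)\text{ in }[s-2\gamma,s+2\gamma]\}\le C\gamma n,\label{corank}\\
\tfrac12\log\det\left((H(u)-s)^2+\gamma^2\right)\le(n-1)\Omega(s)+C\gamma n\log n.\label{det}
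\end{gather}
For \eqref{det}, note that $x\mapsto\frac12\log((x-s)^2+\gamma^2)$ has total variation at most $C\log n$ on a fixed interval containing all the spectra, and that its integral against $\sigma$ is at most $\Omega(s)+C\gamma$.

We measure the set of approximate critical points by
$$X(p)=\int_S\int_{-R}^Re^{(n-1)\Omega(s)}\,\varphi\left(\nabla f(u)-su-p\right)ds\,du,$$
where $\varphi$ is the density of the centered Gaussian vector in $\R^n$ with covariance $(\eta^2/n)I$. The next lemma is the main step. Its proof shows that conditioning on up to $\sqrt n$ critical points, in any position, does not increase the exponential order of the expected number of further ones.

\begin{lemma}\label{moment}
For every $p\in\R^n$ we have $\left(\E X(p)^q\right)^{1/q}\le2^{n/2}e^{Cq\log n}$.
\end{lemma}

\begin{proof}
Given $u_1,\dots,u_q\in S$, let $Y_a=\nabla f(u_a)+\xi_a$, where the $\xi_a$ have density $\varphi$ and are independent of each other and of $f$. Then $\E\prod_a\varphi(\nabla f(u_a)-s_au_a-p)$ is the joint density of $(Y_1,\dots,Y_q)$ at the point $(p+s_au_a)_{a\le q}$. We write it as a product of conditional densities and integrate in $(u_a,s_a)$ for $a=q,q-1,\dots,1$.

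Fix $a\le q$ and $(u_b,s_b)$ for $b<a$, and write $u,s,Y$ for $u_a,s_a,Y_a$. Let $\pi(u,s)$ be the density of $Y$ at $p+su$, conditioned on $Y_b=p+s_bu_b$ for all $b<a$. It suffices to prove that
\begin{equation}\label{step}
\int_S\int_{-R}^Re^{(n-1)\Omega(s)}\pi(u,s)\,ds\,du\le2^{n/2}e^{Cq\log n}.
\end{equation}

Choose a $q$-dimensional subspace $U$ containing $p,u_1,\dots,u_{a-1}$. Let $W=U^\perp$, $l=n-q$ and $d=|P_Wu|$, where $P_W$ is the orthogonal projection. We may assume $d>0$. If $w\in W$ and $b<a$, then \eqref{cov} gives
$$\E\langle\nabla f(x),w\rangle\langle\nabla f(u_b),z\rangle=\frac{\langle x,u_b\rangle^2\langle w,z\rangle}{2n}\qquad\text{for all }x,z\in\R^n.$$
Therefore $P_WY$ and the vectors $P_WY_b$ are jointly independent of the vectors $P_UY_b$, and the regression of $P_WY$ on $Y_1,\dots,Y_{a-1}$ has the form $\sum_bc_bP_WY_b$ with scalar coefficients. The prescribed values of the $Y_b$ lie in $U$. Hence, conditionally, $P_WY$ is a \textit{centered} Gaussian vector. By \eqref{cov} its covariance is
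$$\frac1{2n}\left(\beta^2I_W+2P_Wu\otimes P_Wu\right),$$
where
$$\beta^2=\min_{(c_b)}\Big\{\Big|u\otimes u-\sum_bc_b\,u_b\otimes u_b\Big|^2+2\eta^2\Big(1+\sum_bc_b^2\Big)\Big\}.$$
The tensor in this formula has component $P_Wu\otimes u$ in $W\otimes\R^n$. Thus $\beta^2\ge d^2+2\eta^2$. In particular $y=\beta^2/d^2\ge1$ and $\beta\ge\eta$.

The vector $P_U\xi_a$ is independent of $P_WY$ and of the $Y_b$. So the conditional density of $P_UY$ given all of these is at most $(n/\eta^2)^{q/2}\le e^{Cq\log n}$. Since $P_W(p+su)=sP_Wu$, we obtain
\begin{align*}
\pi(u,s)&\le e^{Cq\log n}\Big(\frac n{\pi\beta^2}\Big)^{l/2}\exp\Big(-\frac{ns^2}{y+2}\Big)\\
&\le e^{Cq\log n}\Big(\frac n\pi\Big)^{l/2}d^{1-l}\exp\Big(-(l-1)\Big(\frac{s^2}{y+2}+\frac12\log y\Big)\Big).
\end{align*}
For $|s|\le R$ we have $(n-1)\Omega(s)\le(l-1)\Omega(s)+Cq$. Now \eqref{scalar} eliminates both $s$ and $y$:
$$e^{(n-1)\Omega(s)}\pi(u,s)\le e^{Cq\log n}\Big(\frac n{\pi e}\Big)^{l/2}d^{1-l}.$$
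Finally,
$$\int_S|P_Wu|^{1-l}du=|S^{l-1}||S^{q-1}|\int_0^{\pi/2}\cos^{q-1}\alpha\,d\alpha=\frac{|S^{l-1}||S^q|}2\le\frac{C\pi^{l/2}}{\Gamma(l/2)}.$$
By Stirling's formula, $(n/e)^{l/2}/\Gamma(l/2)\le C\sqrt n\,(2n/l)^{l/2}\le C\sqrt n\,2^{n/2}e^{q/2}$. This proves \eqref{step}.
\end{proof}

Let $\mathcal N$ be an $(\eta/n)$-net of $C_1B^n$ with at most $e^{4n\log n}$ points. Since $q^2\ge n$, Lemma \ref{moment} and Markov's inequality show that, with probability $1-o(1)$,
\begin{equation}\label{net}
X(p')\le2^{n/2}e^{Cq\log n}\qquad\text{for all }p'\in\mathcal N.
\end{equation}
We fix a form $f$ that satisfies \eqref{net} and the conclusions of Lemma \ref{spectrum}. The rest of the argument is deterministic.

\begin{lemma}\label{separated}
Let $F$ be a real polynomial with $\|F-f\|\le e^{-n}$, and let $|p|\le C_1$. Every $\frac1n$-separated set of critical points of $F-\langle p,\cdot\rangle$ on $S$ has at most $2^{n/2}e^{C\gamma n\log n}$ elements.
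\end{lemma}

\begin{proof}
Choose $p'\in\mathcal N$ with $|p-p'|\le\eta/n$. Let $u_0$ be a critical point, so that $\nabla F(u_0)-p=s_0u_0$ with $|s_0|\le R-1$. Introduce coordinates $(v,t)\in u_0^\perp\times\R$ by
$$u=v+\sqrt{1-|v|^2}\,u_0,\qquad s=s_0+\langle D^2f(u_0)v,u_0\rangle+t.$$
In these coordinates $du\,ds\ge dv\,dt$, and by Taylor's formula
$$|\nabla f(u)-su-p'|\le|(H(u_0)-s_0)v-tu_0|+C(|v|^2+t^2)+\frac\eta n+Ce^{-n}.$$
Consider the ellipsoid
$$|(H(u_0)-s_0)v|^2+\gamma^2|v|^2+t^2\le\Big(1-\frac2n\Big)^2\eta^2.$$
On it $|v|+|t|\le2\eta/\gamma$, which is $o(1/n)$ and whose square is $o(\eta/n)$. Hence on this ellipsoid $|\nabla f(u)-su-p'|\le\eta$ and $e^{(n-1)\Omega(s)}\ge ce^{(n-1)\Omega(s_0)}$.

By \eqref{det}, the volume of the ellipsoid is at least
$$|B^n|\eta^n\exp\left(-(n-1)\Omega(s_0)-C\gamma n\log n\right).$$
On $\eta B^n$ we have $\varphi\ge(n/2\pi e)^{n/2}\eta^{-n}\ge(n|B^n|\eta^n)^{-1}$. So the ellipsoid contributes at least $e^{-C\gamma n\log n}$ to $X(p')$. The regions obtained from $\frac1n$-separated points are disjoint, and the lemma follows from \eqref{net}.
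\end{proof}

It remains to bound the number of critical points in a cap of radius $1/n$. For this we add to $f$ a very small polynomial of higher degree.

Let $J=n+1$, and let $\mathcal P$ be the space of odd complex polynomials of degree at most $18J$. Let $\Sigma=\{z\in\C^n:z\cdot z=1\}$. Call $G\in\mathcal P$ \textit{bad} if, for some $p\in\C^n$, the function $G(z)-p\cdot z$ has $J$ degenerate critical points $z_1,\dots,z_J$ on $\Sigma$ with $z_a\ne\pm z_b$ for $a\ne b$.

We will use Hermite interpolation in the following form. Suppose that the $2J$ points $w_a$ of the set $\{\pm z_1,\dots,\pm z_J\}$ are distinct. Put
$$\pi_a(z)=\prod_{b\ne a}\frac{(z-w_b)\cdot\overline{(w_a-w_b)}}{|w_a-w_b|^2},\qquad\chi_a=1-(1-\pi_a^3)^3.$$
Then $1-\chi_a$ vanishes to third order at $w_a$, and $\chi_a$ vanishes to third order at the other points. Given polynomials $Q_1,\dots,Q_J$ of degree at most two, assign $Q_j(z)$ to $z_j$ and $-Q_j(-z)$ to $-z_j$. Multiply by the corresponding $\chi_a$, add, and take the odd part. This gives $\omega\in\mathcal P$ with the same $2$-jet as $Q_j$ at $z_j$ for every $j$. If $|w_a|\le2$ and the mutual distances are at least $\delta\in(0,1]$, then
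\begin{equation}\label{interp}
\|\omega\|\le18J(5/\delta)^{18J}\max_j\|Q_j\|.
\end{equation}

\begin{lemma}\label{correction}
There is a real $F\in\mathcal P$ with $\|F-f\|\le e^{-n}$ such that no $G\in\mathcal P$ with $\|G-F\|\le e^{-Cn^2\log n}$ is bad.
\end{lemma}

\begin{proof}
Consider the variety of all $(G,p,(z_a,s_a)_{a\le J})$ that satisfy, for each $a$,
$$z_a\cdot z_a=1,\qquad\nabla G(z_a)-p=s_az_a,\qquad\det\begin{pmatrix}D^2G(z_a)-s_aI&z_a\\z_a^t&0\end{pmatrix}=0.$$
These are $J(n+2)$ equations of degree at most $18Jn$, so the variety has degree at most $e^{Cn^2\log n}$. Consider its open part where $z_a\ne\pm z_b$ for $a\ne b$. The data $(p,(z_a,s_a))$ range over a set of dimension $n+Jn$. For fixed data the $2$-jets of $G$ at the $z_a$ can be prescribed freely, so $G$ ranges over a set of codimension $J(n+1)$. The open part therefore has dimension at most $\dim\mathcal P+n-J=\dim\mathcal P-1$. Projecting its closure to $\mathcal P$, we find a non-zero polynomial $\Delta$ on $\mathcal P$ that vanishes on all bad elements and has degree at most $d=\lceil e^{Cn^2\log n}\rceil$.

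Let $M>0$ be the maximum of $|\Delta(f+\zeta)|$ over real $\zeta\in\mathcal P$ with $\|\zeta\|\le e^{-n}$, and let it be attained at $\zeta_0$. Put $F=f+(1-\frac1{4d^2})\zeta_0$. Markov's polynomial inequality on the segment $[-\zeta_0,\zeta_0]$ gives $|\Delta(F)|\ge\frac34M$.

Let $\omega\in\mathcal P$ satisfy $\|\omega\|\le e^{-n}/(32d^4)$. Write $\omega=\omega_1+i\omega_2$ with $\omega_1,\omega_2$ real; then $\|\omega_j\|\le\|\omega\|$. The polynomial $Q(t_1,t_2)=\Delta(F+t_1\omega_1+t_2\omega_2)$ is bounded by $M$ on $[-4d^2,4d^2]^2$. By Markov's inequality again, $|\partial_1^j\partial_2^kQ(0,0)|\le4^{-j-k}M$. Hence
$$|Q(1,i)-Q(0,0)|\le(e^{1/2}-1)M<\tfrac34M,$$
and $\Delta(F+\omega)\ne0$.
\end{proof}

We fix such an $F$. The next proof combines the Lyapunov--Schmidt reduction with approximation by Taylor polynomials, in the spirit of Yomdin's quantitative singularity theory \cite{YC}.

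\begin{lemma}\label{local}
Let $|p|\le C_1$, and let $u_0$ be a critical point of $F-\langle p,\cdot\rangle$ on $S$. The multiplicities of the critical points within distance $1/n$ of $u_0$ have sum at most $e^{C\gamma n\log n}$.
\end{lemma}

\begin{proof}
For $y$ in the complexification of $u_0^\perp$ with $|y|<\frac12$, put
$$z(y)=y+\sqrt{1-y\cdot y}\,u_0\in\Sigma,\qquad\Phi(y)=F(z(y))-p\cdot z(y).$$
The function $\Phi$ is holomorphic and bounded by $C$, so its derivatives of order at most three are bounded by $C$ for $|y|\le\frac14$. We have $\nabla\Phi(0)=0$. The real symmetric matrix $D^2\Phi(0)$ is within $Ce^{-n}$ of $H(u_0)-s_0$, where $s_0=\langle\nabla F(u_0)-p,u_0\rangle$. By \eqref{corank}, the number $k$ of its eigenvalues in $[-\gamma,\gamma]$ is at most $C\gamma n$. Write $y=(a,b)$, where $a\in\C^k$ corresponds to these eigenvalues and $b$ to the others. Let $\Lambda=\partial_b^2\Phi(0)$.

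Put $r=c\gamma$ with $c$ small. For $|a|<r$, the map $b\mapsto b-\Lambda^{-1}\partial_b\Phi(a,b)$ has Lipschitz constant at most $Cr/\gamma\le\frac12$ on $\{|b|\le r\}$, and it moves $0$ by at most $Cr^2/\gamma\le r/2$. So $\partial_b\Phi(a,b)=0$ has a unique solution $b(a)$ in this ball, and $b(a)$ is holomorphic in $a$. The critical points of $\Phi$ with $|y|\le r/8$ correspond, with the same multiplicities, to zeros of
$$G(a)=\partial_a\Phi(a,b(a))\in\C^k$$
in $\{|a|\le r/8\}$. Note that $1/n<r/8$, and that $|G|\le C$ for $|a|<r$. If $k=0$ there is a single non-degenerate critical point, so assume $k\ge1$.

Let $\tau=e^{-n^3}$. Let $\mathcal O$ be the union of those components of $\{|a|<r/2:|G(a)|<\tau\}$ that meet $\{|a|\le r/8\}$. We claim that $\mathcal O\subset\{|a|<r/4\}$.

If not, there is a path in $\{|a|\le r/4\}$ that joins $\{|a|\le r/8\}$ to $\{|a|=r/4\}$ and on which $|G|<\tau$. Choose points $a_1,\dots,a_J$ on it with $|a_j|=\frac r8(1+j/J)$, and put $y_j=(a_j,b(a_j))$. Then $|\nabla\Phi(y_j)|<\tau$. The path also contains a point at distance $\sqrt\tau$ from $a_j$, and the second derivative of $G$ is bounded by $C/r^2$ for $|a|\le r/2$. By Taylor's formula there is a unit vector $v$ with $|DG(a_j)v|\le C\sqrt\tau/r^2$. Since
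$$D^2\Phi(y_j)\,(v,Db(a_j)v)=(DG(a_j)v,0),$$
there is a unit vector $w$ for which $h=-D^2\Phi(y_j)w$ satisfies $|h|\le C\sqrt\tau/r^2$. The symmetric matrix
$$E_j=h\bar w^t+\bar wh^t-(h\cdot w)\,\bar w\bar w^t$$
has norm at most $3|h|$ and maps $w$ to $h$. Put
$$Q_j(y)=-\nabla\Phi(y_j)\cdot(y-y_j)+\tfrac12E_j(y-y_j)\cdot(y-y_j).$$
Then $y_j$ is a degenerate critical point of $\Phi+Q_j$.

Regard $Q_j$ as a polynomial in $z$ through the linear projection $z\mapsto y$. Let $\omega\in\mathcal P$ have the same $2$-jet as $Q_j$ at $z(y_j)$ for each $j$. The $2J$ points $\pm z(y_j)$ are $r/(8J)$-separated, so by \eqref{interp} we can arrange $\|\omega\|\le e^{Cn\log n}\sqrt\tau$. But $F+\omega$ is bad. This contradicts Lemma \ref{correction} and proves the claim.

It follows that $|G|=\tau$ on $\partial\mathcal O$. Let $G_0$ be the Taylor polynomial of $G$ at $0$ of degree $n^3$. The Cauchy estimates give $|G-G_0|\le C4^{-n^3}<\tau$ for $|a|\le r/4$. The zero sets of $G$ and $G_0$ in $\mathcal O$ are compact analytic sets, and hence finite. By Rouch\'e's theorem they have the same number of points, counted with multiplicity. By B\'ezout's theorem this number is at most $n^{3k}\le e^{C\gamma n\log n}$.
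\end{proof}

\noindent{\it Proof of Proposition \ref{poly}.}
For $|p|\ge C_1$ the sum of the multiplicities is $2$. For $|p|\le C_1$, choose a maximal $\frac1n$-separated set of critical points. Every critical point is within $1/n$ of this set, so it remains to multiply the bounds of Lemmas \ref{separated} and \ref{local}.
\qed

\medskip

\noindent{\it Proof of Theorem \ref{main}.}
We first prove (ii). For small $\varepsilon>0$, the function $1+\varepsilon F$ on $S$ is the support function of a real analytic convex body of positive curvature. This body has constant width, because $F$ is odd. Its affine diameter associated with the normals $\pm u$ has direction $u$ and passes through the boundary point $(1+\varepsilon F(u))u+\varepsilon\nabla_SF(u)$, where $\nabla_S$ is the spherical gradient. If this diameter contains $x$, then $u$ is a critical point of $F-\langle x/\varepsilon,\cdot\rangle$. So (ii) follows from Proposition \ref{poly}.

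For (i), let $g$ be the odd smooth function with $Tg=|B^{n-1}|F$. We show that the body with radial function $1+\varepsilon\tilde g$ satisfies $m(K)\le N_n$ whenever $\varepsilon>0$ is small and $\tilde g$ is close to $g$ in $C^\infty(S)$. Such bodies are smooth and convex, with positive curvature.

Suppose this fails. Then there are $\varepsilon_j\to0$, $g_j\to g$ and points $x_j$ such that more than $N_n$ hyperplanes are barycentric at $x_j$ for the body with radial function $1+\varepsilon_jg_j$. After passing to a subsequence, the $g_j$ lie on a smooth curve $t\mapsto g^t$ with $g^0=g$ and $g^{t_j}=g_j$, where $t_j\to0$; see \cite[\S2.8]{KM}. Let $K_{\varepsilon,t}$ be the body with radial function $1+\varepsilon g^t$, for $(\varepsilon,t)$ near $(0,0)$.

We first exclude $|x_j|\ge\frac12$. Let $h$ be the support function of $K_{\varepsilon,t}$. For $0<\tau\le\frac54$, let $\Gamma(u,\tau)$ be the centroid of the section by the hyperplane $\{\langle y,u\rangle=h(u)-\tau\}$, and put $\Gamma(u,0)=\nabla h(u)$. Every hyperplane meeting the interior of $K_{\varepsilon,t}$ is of this form.

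The map $\Gamma$ and its first derivatives in $(u,\tau)$ are continuous in $(\varepsilon,t,u,\tau)$. This is clear for $\tau>0$. Near $\tau=0$, write the boundary as $\nabla h(u)+y-\psi(y)u$, where $y\in u^\perp$ and $\psi$ has a non-degenerate minimum $0$ at $y=0$. For $\tau=r^2$ the section is $\nabla h(u)-r^2u+rD_r$, where
$$D_r=\{w\in u^\perp:r^{-2}\psi(rw)\le1\}.$$
The bodies $D_r$ depend smoothly on $r$ and on the other parameters, also across $r=0$, and $D_{-r}=-D_r$. Thus $r\,c(D_r)$ is smooth and even in $r$, which gives the required regularity in $\tau$.

For $\varepsilon=0$ we have $\Gamma(u,\tau)=(1-\tau)u$. Consequently, for small $\varepsilon$ the map $\Gamma$ is injective on $S\times[0,\frac34]$ and satisfies $|\Gamma|<\frac12$ on $S\times[\frac34,\frac54]$. So a point with $|x|\ge\frac12$ is the centroid of at most one section, and we may assume that $|x_j|\le\frac12$.

For $|x|\le\frac12$, the function
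$$V(x,u)=\frac1nT\left(\rho_{K_{\varepsilon,t}-x}^n\right)(u),$$
where $\rho$ denotes the radial function, is smooth in $(\varepsilon,t,x,u)$. For $\varepsilon=0$ it equals $v(\langle x,u\rangle)$, where $v(\tau)=|B^n\cap\{y_1\ge\tau\}|$. The function $v$ is smooth on $(-1,1)$, with $v'<0$ and $v'(0)=-|B^{n-1}|$. Hence
$$v^{-1}(V(x,u))=\langle x,u\rangle+\varepsilon Z(\varepsilon,t,x,u)$$
with $Z$ smooth, and
$$Z(0,0,0,u)=\frac{Tg(u)}{v'(0)}=-F(u).$$
The normals of the hyperplanes barycentric at $x$ are exactly the critical points of this function of $u$.

Suppose that $|x_j|/\varepsilon_j\to\infty$ along a subsequence. Dividing by $|x_j|$, we obtain functions that converge in $C^2(S)$, along a further subsequence, to a non-zero linear function. So eventually there are only two critical points, which is a contradiction.

Otherwise $p_j=x_j/\varepsilon_j$ converges to some $p_*$ along a subsequence. Apply Lemma \ref{stable} to the smooth family
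$$u\mapsto\langle p,u\rangle+Z(\varepsilon,t,\varepsilon p,u).$$
At $(\varepsilon,t,p)=(0,0,p_*)$ it equals $\langle p_*,u\rangle-F(u)$. By Proposition \ref{poly}, there are at most $N_n$ critical points for large $j$. This contradiction completes the proof.
\qed

\begin{remark}
The exponent $\frac12$ is the natural limit of this construction, since the mean number of critical points of $f$ itself is already $2^{n/2+o(n)}$ \cite{ABC}. The error term $n^{4/5}\log n$ has not been optimized. We do not know whether $m(n)$ grows exponentially.
\end{remark}

\begin{remark}
Lemmas \ref{spectrum}--\ref{separated} can be read as a statement about the spherical $3$-spin model. With probability $1-o(1)$, no external field, even one chosen with full knowledge of the disorder, produces more than $2^{n/2+o(n)}$ critical points that are $\frac1n$-separated. The correction in Lemma \ref{correction} is needed only to count the points inside each cluster.
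\end{remark}

\begin{remark}
The affine diameters of a body of constant width are its normal chords. Thus part (ii) of Theorem \ref{main} also gives a body of constant width with at most $2^{n/2+o(n)}$ normal lines through any point of $\R^n$.
\end{remark}

\end{document}
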